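\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\newcommand{\DF}[1]{\textbf{#1}}
\newcommand{\f}{\varphi}
\newcommand{\nato}{\mathbb{N}_0}

\title{\bf A short proof of the variable degeneracy theorem for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $H$ be a connected hypergraph, with parallel edges allowed, and let
$f_1,\ldots,f_p$ be non-negative integer functions on $V(H)$ whose sum at each vertex is at
least its degree. Schweser and Stiebitz proved that $H$ can be split into induced
subhypergraphs $H_1,\ldots,H_p$, with $H_i$ strictly $f_i$-degenerate, exactly when $H$ and
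$f=(f_1,\ldots,f_p)$ do not form a hard pair. We give a short, self-contained proof. It
leaves one vertex uncolored and rotates the colors along paths between neighbors of that
vertex. This classifies the blocks directly, with no induction, no analysis of end-blocks,
and no structure theorem for $2$-connected graphs.
\end{abstract}

\section{Introduction and main results}

In 1941, Brooks \cite{Brooks} showed that complete graphs and odd cycles are the only
connected simple graphs whose chromatic number exceeds their maximum degree. Borodin,
Kostochka and Toft \cite{BKT} introduced variable degeneracy in 2000, and obtained a theorem
on partitions of simple graphs that contains both Brooks' theorem and its list version.
Schweser and Stiebitz \cite{SS} extended that theorem to hypergraphs with parallel edges, by
means of a long case analysis. The purpose of this paper is to prove their result, in full
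generality, by a short recoloring argument.

\subsection{Hypergraphs, basic notions}

A \DF{hypergraph} $H$ has a finite vertex set $V(H)$ and a finite edge set $E(H)$. Every edge
contains at least two vertices, and distinct edges may contain the same vertices. We write
$|H|=|V(H)|$. The \DF{degree} $d_H(v)$ is the number of edges containing $v$. A
\DF{subhypergraph} arises by deleting edges and vertices, where deleting a vertex also deletes
all edges containing it. It is \DF{induced} if no other edges are deleted. If every edge has
exactly two vertices, then $H$ is a \DF{graph}, and $\mu_H(u,v)$ denotes the number of edges
joining $u$ and $v$. Replacing each edge of a simple graph $G$ by $t$ parallel edges gives the
graph $tG$.

The \DF{underlying graph} of $H$ is the simple graph $G$ on $V(H)$ in which two vertices are
adjacent if some edge of $H$ contains both. Neighbors, paths, distances and connectedness
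always refer to $G$. The set of neighbors of $v$ is $N(v)$, and a \DF{non-neighbor} of $v$ is
a vertex outside $N(v)\cup\{v\}$.

Let $H$ be connected. A vertex $v$ is \DF{separating} if $H=H^1\cup H^2$ for two induced
subhypergraphs that have at least two vertices each and share only $v$. In that case $H^1$ and
$H^2$ are connected and have no common edge. Since the vertices of an edge are pairwise
adjacent, $v$ is separating exactly when $G-v$ has more than one component. We call $H$ a
\DF{block} if none of its vertices is separating.

\subsection{Degeneracy, partitions and colorings}

Given $h:V(H)\to\nato$, we call $H$ \DF{strictly $h$-degenerate} if each non-empty
subhypergraph $F$ has a vertex $u$ with $d_F(u)<h(u)$. Let
$f=(f_1,\ldots,f_p):V(H)\to\nato^p$, where $p\geq 1$. An \DF{$f$-partition} of $H$ consists of
induced subhypergraphs $H_1,\ldots,H_p$, possibly empty, whose vertex sets partition $V(H)$,
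with $H_i$ strictly $f_i$-degenerate for every $i$.

We shall work with colors instead of parts. A \DF{coloring} assigns colors from
$\{1,\ldots,p\}$ to some of the vertices. An \DF{obstruction} is a non-empty subhypergraph $F$
whose vertices all have the same color $i$ and satisfy $d_F(u)\geq f_i(u)$. A coloring with no
obstruction is \DF{good}. Thus $f$-partitions are the same as good colorings of all of $V(H)$.
A good coloring stays good when a vertex is uncolored. Moreover, if a good coloring gives $u$
the color $i$, then $f_i(u)>0$, since otherwise $u$ alone would be an obstruction.

\subsection{Hard pairs and the main result}

Following \cite{SS}, the \DF{hard pairs} $(H,f)$ are those generated by the following rules.
\begin{itemize}
\item[(M)] $H$ is a block, one coordinate $f_j$ equals $d_H$, and the other coordinates are
identically zero.
\item[(K)] $H=tK_n$ with $t\geq1$ and $n\geq3$, and $f$ has the constant value
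$(tn_1,\ldots,tn_p)$, where the $n_i\in\nato$ sum to $n-1$ and at least two of them are
positive.
\item[(C)] $H=tC_n$ with $t\geq1$ and odd $n\geq5$, two coordinates of $f$ are identically
$t$, and the others are identically zero.
\item[(U)] $H=H^1\cup H^2$, where $(H^1,f^1)$ and $(H^2,f^2)$ are hard pairs sharing exactly
one vertex $v$. Here $f(v)=f^1(v)+f^2(v)$, and $f$ agrees with $f^j$ on
$V(H^j)\setminus\{v\}$. This operation is called \DF{merging}.
\end{itemize}

\begin{theorem}[Schweser and Stiebitz \cite{SS}]\label{thm:main}
Suppose that $H$ is a connected hypergraph, $p\geq1$, and $f:V(H)\to\nato^p$ satisfies
\begin{equation}\label{eq:deg}
f_1(v)+\cdots+f_p(v)\geq d_H(v)\qquad\text{for every }v\in V(H).
\end{equation}
Then $H$ has no $f$-partition if and only if $(H,f)$ is a hard pair.
\end{theorem}

The proof in \cite{SS} removes a vertex from a smallest counterexample and examines the
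possible types and end-blocks of the resulting hard pair, with separate cases for larger edges.
For simple graphs, Lu, Wang and Wang \cite{LWW} gave a much shorter proof, in the more general
setting of covers. It also applies induction after removing a vertex, and then counts neighbors
in end-blocks. Closest to our method is the proof of the digraph version by Bang-Jensen,
Schweser and Stiebitz \cite{BSS}. They move an uncolored vertex, as we do, and they rely on the
Fan Lemma and on Gallai's description of the graphs in which every even cycle has at least two
chords. Neither \cite{LWW} nor \cite{BSS} treats parallel edges or edges with more than two
vertices. Further extensions appear in \cite{GPR,KSS}. The monograph \cite{SST} surveys the
field; our comparison is with the research papers only.

Several ingredients below are known, and we reprove them for completeness. Shifting colors
around a cycle goes back to Gallai \cite{Gallai}, and Claim~\ref{cl:link} is a weighted form of
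his argument. The moves are those of a sliding puzzle on a graph, as studied by Wilson
\cite{Wilson}. Propositions~\ref{prop:hard} and~\ref{prop:shift}(a),(b) and
Claim~\ref{cl:block} are in \cite{SS}, Proposition~\ref{prop:shift}(c) is proved for digraphs
in \cite{BSS}, and a version of Claim~\ref{cl:support} is in \cite{LWW}. Our contribution is
the classification of the blocks in Claims~\ref{cl:differ}--\ref{cl:two}. There, one rotation
excludes all edges with more than two vertices, one invariant controls both parity and
multiplicities, and two further rotations show that the underlying graph is complete or a
cycle.

\section{Proof of Theorem \ref{thm:main}}

We begin with the easy direction.

\begin{proposition}\label{prop:hard}
If $(H,f)$ is a hard pair, then every coloring of all of $V(H)$ has an obstruction.
\end{proposition}

\begin{proof}
We may assume that $f_i(u)>0$ whenever $u$ has color $i$. In type (M), all vertices then have
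color $j$, and $H$ is an obstruction. In type (K), some color $i$ occurs on more than $n_i$
vertices, and these induce an obstruction. In type (C), only two colors occur on an odd cycle,
so two adjacent vertices have the same color, and they induce an obstruction.

For (U), induction on the number of mergings gives an obstruction $F^j$ in $(H^j,f^j)$ for
$j=1,2$. If one of them avoids $v$, it is an obstruction in $(H,f)$. Otherwise both have the
color of $v$. Their degrees at $v$ add up, so $F^1\cup F^2$ is an obstruction in $(H,f)$.
\end{proof}

For the other direction, call $(H,f)$ a \DF{non-partitionable pair} if $H$ is connected,
\eqref{eq:deg} holds, and $H$ has no $f$-partition. A \DF{$v$-coloring} is a good coloring in
which $v$ is the only uncolored vertex.

An edge containing $v$ \DF{shows} the color $i$ to $v$ if all its other vertices have color
$i$. An edge shows at most one color to $v$. We shall use the following extension rule.
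\begin{itemize}
\item[(E)] \emph{If $v$ is uncolored in a good coloring and fewer than $f_i(v)$ edges show $i$
to $v$, then the coloring stays good when $v$ receives the color $i$.}
\end{itemize}
Indeed, a new obstruction would contain $v$, and its edges at $v$, of which there are at least
$f_i(v)$, would all show $i$ to $v$.

\begin{proposition}\label{prop:shift}
Let $(H,f)$ be a non-partitionable pair with underlying graph $G$, and let $v\in V(H)$.
\begin{itemize}
\item[\upshape(a)] There is a $v$-coloring.
\item[\upshape(b)] In any $v$-coloring, every edge containing $v$ shows a color to $v$, and
each color $i$ is shown by exactly $f_i(v)$ edges. In particular, equality holds in
\eqref{eq:deg}.
\item[\upshape(c)] If $u\in N(v)$, then moving the color of $u$ to $v$, and leaving $u$
uncolored, turns a $v$-coloring into a $u$-coloring.
\item[\upshape(d)] Let $P=x_1\ldots x_k$ be a path in $G-v$ with $x_1,x_k\in N(v)$. If a
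$v$-coloring has the colors $c_1,c_2,\ldots,c_k$ along $P$, then replacing them by
$c_2,\ldots,c_k,c_1$ gives a $v$-coloring.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Color the vertices other than $v$ in order of non-increasing distance from $v$. When $u$ is
reached, it has an uncolored neighbor, so some edge containing $u$ shows it no color. By
\eqref{eq:deg}, some color $i$ is shown to $u$ by fewer than $f_i(u)$ edges, and (E) applies.

(b) Let $s_i$ edges show $i$ to $v$. Since the coloring cannot be completed, (E) gives
$s_i\geq f_i(v)$ for all $i$. As $\sum_i s_i\leq d_H(v)\leq\sum_i f_i(v)$, all these
inequalities are equalities.

(c) Let $u$ have color $i$. By (b), an edge containing $u$ and $v$ is one of exactly $f_i(v)$
edges that show $i$ to $v$. It ceases to do so when $u$ is uncolored, and then (E) applies.

(d) Use (c) to move the uncolored position along $v,x_1,\ldots,x_k,v$. First $v$ takes $c_1$,
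then $x_j$ takes $c_{j+1}$ for $j=1,\ldots,k-1$, and finally $x_k$ takes $c_1$ from $v$.
\end{proof}

We call the operation in (d) \DF{rotation along $P$}. It gives the last vertex of $P$ the color
of the first, and it changes nothing outside $P$. The next theorem completes the proof of
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:onlyif}
Every non-partitionable pair is a hard pair.
\end{theorem}

\begin{proof}
Let $(H,f)$ be a counterexample with $n=|H|$ minimum, and let $G$ be its underlying graph.
Minimality is used only in the first claim.

\begin{claim}\label{cl:block}
$H$ is a block.
\end{claim}

\begin{claimproof}
Suppose that a separating vertex $v$ splits $H$ into $H^1$ and $H^2$, and fix a $v$-coloring
$\f$. Let $f^j$ agree with $f$ on $V(H^j)\setminus\{v\}$, and let $f^j_i(v)$ be the number of
edges of $H^j$ that show $i$ to $v$ under $\f$. By Proposition~\ref{prop:shift}(b), we have
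$f(v)=f^1(v)+f^2(v)$, and both pairs $(H^j,f^j)$ satisfy \eqref{eq:deg}. If both are
non-partitionable, then both are hard by minimality, and so is $(H,f)$ by (U). Hence we may
assume that $(H^1,f^1)$ has a good coloring $\psi$ of all its vertices.

Color $H$ by $\psi$ on $V(H^1)$ and by $\f$ elsewhere. This coloring has an obstruction $F$,
say of color $i$. Since $\f$ is good, $F^1=F\cap H^1$ is non-empty. Its vertices other than $v$
have the same degree as in $F$. If $v\in V(F)$, then the edges of $F\cap H^2$ at $v$ show $i$
to $v$ under $\f$, so
\[
d_{F^1}(v)\geq f_i(v)-f^2_i(v)=f^1_i(v).
\]
Thus $F^1$ is an obstruction for $\psi$, a contradiction.
\end{claimproof}

Consequently, any two neighbors of a vertex $v$ are joined by a path in $G-v$.

\begin{claim}\label{cl:support}
The set $I=\{i\mid f_i(v)>0\}$ is the same for all vertices $v$.
\end{claim}

\begin{claimproof}
Let $f_i(v)>0$ and $x\in N(v)$. In a $v$-coloring, some $z\in N(v)$ has color $i$, by
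Proposition~\ref{prop:shift}(b). Rotation along a path from $z$ to $x$ in $G-v$ gives $x$ the
color $i$, so $f_i(x)>0$. The claim follows since $G$ is connected.
\end{claimproof}

If $|I|\leq1$, then $(H,f)$ is of type (M), because equality holds in \eqref{eq:deg}. Hence
$|I|\geq2$. By Proposition~\ref{prop:shift}(b), every $v$-coloring then uses at least two
colors on $N(v)$. In particular, $n\geq3$.

\begin{claim}\label{cl:differ}
For any vertex $v$ and distinct $x,y\in N(v)$, some $v$-coloring gives $x$ and $y$ different
colors. As a consequence, $H$ is a graph.
\end{claim}

\begin{claimproof}
Take a $v$-coloring. If $x$ and $y$ have the same color, choose $z\in N(v)$ of another color,
and rotate along a shortest path in $G-v$ from $z$ to $\{x,y\}$. Exactly one of $x,y$ lies on
this path, and it receives the color of $z$. This proves the first assertion. An edge
containing three vertices $v,x,y$ would show no color to $v$ in such a coloring, contrary to
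Proposition~\ref{prop:shift}(b).
\end{claimproof}

A \DF{$v$-link} is a path in $G-v$ with at least two vertices, whose ends lie in $N(v)$ and
whose inner vertices do not.

\begin{claim}\label{cl:link}
If $P=x_1\ldots x_k$ is a $v$-link, then $k$ is even and $\mu_H(v,x_1)=\mu_H(v,x_k)$. Every
$v$-coloring is either constant on $P$ or alternates between two colors along $P$.
\end{claim}

\begin{claimproof}
Consider any $v$-coloring that is not constant on $P$; one exists by Claim~\ref{cl:differ}.
Let $c_j$ be the color of $x_j$, with indices modulo $k$. Put $a=\mu_H(v,x_1)$ and
$b=\mu_H(v,x_k)$, and let $\mathbf e_1,\ldots,\mathbf e_p$ be the unit vectors of $\nato^p$.
After $j$ rotations along $P$, the vertices $x_1$ and $x_k$ have the colors $c_{j+1}$ and
$c_j$, while all other neighbors of $v$ have kept their colors. By
Proposition~\ref{prop:shift}(b), the vector
\begin{equation}\label{eq:inv}
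a\,\mathbf e_{c_{j+1}}+b\,\mathbf e_{c_j}
\end{equation}
is therefore independent of $j$. Since $a,b>0$, so is the set $\{c_j,c_{j+1}\}$. This set has
two elements, as the $c_j$ are not all equal. Hence two colors alternate in the cyclic sequence
$c_1,\ldots,c_k$, and $k$ is even. Comparing \eqref{eq:inv} for $j=1$ and $j=2$ gives $a=b$.
\end{claimproof}

\begin{claim}\label{cl:two}
If $v$ has a non-neighbor, then $v$ has exactly two neighbors, and each of them has a
non-neighbor.
\end{claim}

\begin{claimproof}
Let $D$ be a component of $G-(N(v)\cup\{v\})$. At least two vertices of $N(v)$ have a neighbor
in $D$, since no single vertex separates $D$ from $v$. Joining two of them through $D$ gives a
$v$-link $P=x_1\ldots x_k$ with $k\geq3$. By Claim~\ref{cl:link}, $k$ is even, so $k\geq4$. The
vertex $x_3$ is a non-neighbor of $x_1$, for otherwise $x_1x_3\ldots x_k$ would be a $v$-link
with an odd number of vertices. Likewise, $x_{k-2}$ is a non-neighbor of $x_k$. It remains to
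show that $N(v)=\{x_1,x_k\}$.

Suppose that $z$ is a third neighbor of $v$; it does not lie on $P$. Take a shortest path in
$G-v$ from $z$ to $P$, ending at $x_j$, say. Reversing $P$ if necessary, we have
$j\leq k/2\leq k-2$. Continuing along $P$ to $x_1$, we obtain a path $R$ in $G-v$ from $z$ to
$x_1$ that avoids $x_{k-1}$ and $x_k$.

By Claims~\ref{cl:differ} and~\ref{cl:link}, some $v$-coloring $\f$ alternates along $P$.
Rotation along $P$ interchanges the two colors on $P$ and does not affect $z$, so we may assume
that $\f(z)\neq\f(x_1)=\f(x_{k-1})$. Now rotate along $R$. Then $x_1$ receives the color
$\f(z)$, while $x_{k-1}$ and $x_k$ keep their colors. The new $v$-coloring is not constant on
$P$, since it differs on $x_{k-1}$ and $x_k$. Nor does it alternate, since it differs on $x_1$
and $x_{k-1}$. This contradicts Claim~\ref{cl:link}.
\end{claimproof}

As $G$ is connected, Claim~\ref{cl:two} shows that if one vertex has a non-neighbor, then all
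vertices do, and $G$ is $2$-regular. So $G$ is complete or a cycle. In both cases, any two
neighbors of a vertex $v$ are the ends of a $v$-link, namely a single edge or the path $G-v$.
By Claim~\ref{cl:link}, all edges of $G$ at $v$ have the same multiplicity in $H$. Hence $H=tG$
for some $t\geq1$.

Suppose that $G=K_n$. Take a $v$-coloring, and let $n_i$ be the number of vertices of color
$i$. The $n_i$ sum to $n-1$, and at least two are positive. By
Proposition~\ref{prop:shift}(c), every vertex $u$ has a $u$-coloring with these same numbers.
So $f(u)=(tn_1,\ldots,tn_p)$ by Proposition~\ref{prop:shift}(b), and $(H,f)$ is of type (K).

Otherwise $G=C_n$ with $n\geq4$. The $v$-link $G-v$ has an even number of vertices, so $n$ is
odd and $n\geq5$. For every $v$, the two neighbors of $v$ have different colors in a
$v$-coloring. By Proposition~\ref{prop:shift}(b), two coordinates of $f(v)$ equal $t$ and the
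others vanish. By Claim~\ref{cl:support}, these are the same two coordinates for all $v$, and
$(H,f)$ is of type (C). In both cases $(H,f)$ is hard, which is the final contradiction.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} is the full main theorem of \cite{SS}. The consequences drawn from it
there, among them the list version of Brooks' theorem for hypergraphs due to Kostochka,
Stiebitz and Wirth \cite{KSW}, can therefore be based on the proof above.

The proof is also constructive. Within a block, the absence of an $f$-partition is used only
through Proposition~\ref{prop:shift}(b). If that statement fails for one of the colorings met
along the way, then (E) colors the last vertex and produces an $f$-partition. We have not
analyzed the running time of this procedure. For simple graphs and for digraphs, a linear-time
algorithm was given by Gon\c{c}alves, Picasarri-Arrieta and Reinald \cite{GPR}.

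\end{document}
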